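\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\SD{{\mathcal{SD}}}
\def\SP{{\mathcal{SP}}}
\def\SI{{\mathcal{SI}}}
\def\hSD{\widehat{\mathcal{SD}}}
\def\gl{{\mathfrak{gl}}}
\def\gn{{\mathfrak n}}
\def\bra{\langle}
\def\ket{\rangle}
\newcommand{\no}[1]{\,{:}\,#1\,{:}\,}

\begin{document}
\pagestyle{plain}

\title{A Newton identity for the super $\cW_{1+\infty}$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig and Linshaw proved that the super $\cW_{1+\infty}$ algebra $\cV_n(\hSD)$ of integral central charge $n\geq 1$ has a minimal strong generating set of $4n$ fields. We give a short proof based on a normally ordered version of Newton's identities in the $bc$-system. The identity is a telescoping sum, and it yields explicit decoupling relations for all $n$ at once. The proof needs neither the Frenkel--Kac--Radul--Wang theorem nor the fundamental theorems of invariant theory.
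\end{abstract}

\keywords{vertex algebra; $\cW$-algebra; strong generation; decoupling relation; Newton identity}
\maketitle

\section{Introduction}

The vertex algebra $\cW_{1+\infty,c}$ is the irreducible vacuum module of central charge $c$ for the Kac--Peterson extension of the Lie algebra $\cD$ of differential operators on the circle \cite{KP}\cite{KR}. It comes with a strong generator in every positive integral weight. When $c$ is a positive integer $n$, Frenkel, Kac, Radul, and Wang showed that $\cW_{1+\infty,n}\cong \cW(\gl(n))$, so the first $n$ generators suffice \cite{FKRW}. Their argument is indirect. It uses screening operators, the Feigin--Frenkel theorem on generators of $\cW$-algebras, and a comparison of characters.

Passing to the super circle gives the super $\cW_{1+\infty}$ algebra $\cV_n(\hSD)=\cM_n(\hSD)/\SI_n$, which has four series of generators $j^{0,k},j^{1,k},j^{+,k},j^{-,k}$, $k\geq 0$. In answer to a problem of Cheng and Wang \cite{CW}, Creutzig and Linshaw proved that the $4n$ fields with $k<n$ form a minimal strong generating set \cite[Theorem 7.1]{CLI}. They identify $\cV_n(\hSD)$ with the $GL_n$-invariants in the $bc\beta\gamma$-system $\cF$ by a theorem of Awata, Fukuma, Matsuo, and Odake \cite{AFMO}, and describe its relations by Weyl's fundamental theorems. The decisive fact, that $j^{0,n}$ is a normally ordered polynomial in the lower generators, is taken from \cite{FKRW}. Further relations are then produced by a raising operator and by the action of $\gl(1|1)$. The same scheme of finding a lowest relation and raising it has been applied to other free field orbifolds \cite{CLII}, and such orbifolds remain a tool for finding generators of cosets \cite{CKLSS}.

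In this paper we prove the theorem of Creutzig and Linshaw directly; it is Theorem \ref{main} below. Besides its Wick product, $\cF$ has the ordinary product of a polynomial superalgebra. Let $e_r=(j^{0,0})^r/r!$ for the ordinary product. Then $e_r=0$ for $r>n$, because there are only $n$ pairs of fermions. We will write down quadratic fields $p_m$, equal to $m\,j^{0,m-1}$ up to derivatives of lower generators, such that
\begin{equation}\label{intronewton}
m\,e_m=\sum_{k=1}^m(-1)^{k-1}\no{p_k\,e_{m-k}},\qquad m\geq 1.
\end{equation}
As with symmetric polynomials in $n$ variables, it follows that every $p_m$ can be expressed through $p_1,\dots,p_n$. This one calculation replaces both the theorem of \cite{FKRW} and the raising operator. The other three series are reached by $\gl(1|1)$, exactly as in \cite{CLI}. Minimality follows from the positive definite inner product on $\cF$. Apart from generalities on vertex algebras and the PBW theorem, our only input is that the free field quadratics represent $\hSD$, which is an instance of Wick's theorem.

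Several ingredients are familiar. The $e_r$ are the Miura generators of Fateev and Lukyanov \cite{FL} at zero background charge, and the passage from them to power sums and fermion bilinears is discussed in the physics literature; see \cite{P} and \cite[Section 3.1]{Sh}. We have not seen the exact identity \eqref{intronewton} elsewhere. The interpolation in Lemma \ref{interp} goes back to Kac and Radul \cite{KR}, and a version appears in \cite{CLI}. The use of positivity is standard in Howe duality \cite{H}.

The last section is a supplement, and is not needed for the main theorem. There we use the second fundamental theorem to recover the companion result \cite[Theorem 6.4]{CLI} that $\SI_n$ is generated by a singular vector of weight $n+1/2$. We do not revisit the two deformations of $\cV_n(\hSD)$ constructed in \cite{CLI}.

\section{Vertex algebras}

We refer to \cite{K} for vertex superalgebras, and we identify a state $a$ with its field $a(z)=\sum_{m\in\Z}a(m)z^{-m-1}$. The Wick product is $\no{ab}=a(-1)b$, and iterated Wick products are nested from the right. A zero mode $a(0)$ commutes with $\partial$ and is a superderivation of the Wick product.

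Let $\cV$ be graded by weights in $\frac12\Z_{\geq 0}$, with weight zero part $\C1$, and let $S$ be a set of homogeneous elements of positive weight. Write $\bra S\ket$ for the smallest subspace that contains $1$ and $S$ and is closed under $\partial$ and the Wick product. Then $S$ {\it strongly generates} $\cV$ if $\bra S\ket=\cV$. An equivalent standard condition is that every element of $\cV$ is a {\it normally ordered polynomial} in $S$, that is, a linear combination of vectors
$$a_1(-m_1)\cdots a_r(-m_r)1,\qquad a_i\in S,\quad m_i\geq 1.$$
A strong generating set is {\it minimal} if none of its proper subsets strongly generates.

\section{The super $\cW_{1+\infty}$ algebra and the $bc\beta\gamma$-system}

Our conventions agree with those of \cite{CLI}. Let $M(1,1)$ be the superalgebra of $2\times2$ matrices, with even matrix units $M_0,M_1$ in positions $(1,1),(2,2)$ and odd matrix units $M_+,M_-$ in positions $(1,2),(2,1)$. The Lie superalgebra $\SD=\C[t,t^{-1}][\partial_t]\otimes M(1,1)$ has the basis
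$$J^{a,k}(m)=-t^m\partial_t^kM_a,\qquad a=0,1,\pm,\quad k\geq 0,\quad m\in\Z.$$
Its central extension $\hSD=\SD\oplus\C C$ is given by the cocycle
$$\Psi(f\partial_t^kA,\ g\partial_t^lB)=\mathrm{Str}(AB)\,\frac{k!\,l!}{(k+l+1)!}\,\mathrm{Res}_{t=0}\,f^{(l+1)}g^{(k)}dt.$$
The basis elements with $m\geq0$ span a subalgebra $\SP$ of $\hSD$, and those with $m<0$ span a subalgebra $\gn$.

Fix an integer $n\geq1$. The vacuum module $\cM_n=\cM_n(\hSD)$ is induced from the line $\C1$ on which $\SP$ acts by $0$ and $C$ acts by $n$. Thus $\cM_n\cong U(\gn)$. It is a vertex superalgebra, in which $J^{a,k}=J^{a,k}(-1)1$ has modes $J^{a,k}(m)$. For $a=0,1,+,-$, the weight of $J^{a,k}$ is $k+1$, $k+1$, $k+\frac12$, $k+\frac32$, respectively. Let $\SI_n$ be the largest proper graded submodule, and put $\cV_n(\hSD)=\cM_n/\SI_n$.

The zero modes $J^{a,0}(0)=-M_a$ span a copy of $\gl(1|1)$. It acts only on the matrix factor, so for each $k$ it preserves the span of the four vectors $J^{a,k}$. In particular,
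\begin{equation}\label{zeromodes}
J^{\pm,0}(0)J^{0,k}=\pm J^{\pm,k},\qquad J^{+,0}(0)J^{-,k}=-J^{0,k}-J^{1,k}.
\end{equation}
The operator $J^{0,0}(0)$ acts on $J^{\pm,k}$ by $\mp1$ and kills the even generators. Define the {\it height} grading on $\cM_n$ by the operator $\mathrm{wt}-\frac12J^{0,0}(0)$. Every $J^{a,k}$ has height $k+1$, and $\SI_n$ is graded by height.

\begin{lemma}\label{free}
In $\cM_n$, no $J^{a,k}$ is a normally ordered polynomial in the other generators.
\end{lemma}

\begin{proof}
Elements of $[\gn,\gn]$ involve only the powers $t^m$ with $m\leq-2$. Hence the basis elements of $\gn$ other than $J^{a,k}(-1)$ span a subalgebra $\gn'$, and $J^{a,k}(-1)\notin U(\gn')$ by the PBW theorem.
\end{proof}

The $bc\beta\gamma$-system $\cF$ of rank $n$ is the polynomial superalgebra in odd variables $b^i_k,c^i_k$ and even variables $\beta^i_k,\gamma^i_k$, where $1\leq i\leq n$ and $k\geq0$. For $u=b,c,\beta,\gamma$, its generating fields are
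\begin{equation}\label{fields}
u^i(z)=\sum_{k\geq0}u^i_k\,\frac{z^k}{k!}+\sum_{k\geq0}u^i(k)z^{-k-1}.
\end{equation}
Here $u^i_k$ acts by multiplication, and the annihilation operators are the left derivatives
$$b^i(k)=k!\frac{\partial}{\partial c^i_k},\quad c^i(k)=k!\frac{\partial}{\partial b^i_k},\quad \beta^i(k)=k!\frac{\partial}{\partial\gamma^i_k},\quad \gamma^i(k)=-k!\frac{\partial}{\partial\beta^i_k}.$$
The translation operator $\partial$ is the derivation $u^i_k\mapsto u^i_{k+1}$. {\it A product written without colons always means the polynomial product in $\cF$.} We write $(u_k,v_l)=\sum_{i=1}^nu^i_kv^i_l$; this state has the field $\sum_i\no{\partial^ku^i(z)\,\partial^lv^i(z)}$. Put
\begin{equation}\label{realization}
\begin{aligned}
j^{0,k}&=-(b_0,c_k),&\qquad j^{1,k}&=(\beta_0,\gamma_k),\\
j^{+,k}&=-(b_0,\gamma_k),& j^{-,k}&=(\beta_0,c_k).
\end{aligned}
\end{equation}
The assignment $J^{a,k}(m)\mapsto j^{a,k}(m)$, $C\mapsto n$, is a representation of $\hSD$ on $\cF$ \cite{AFMO}\cite{CW}. In Wick's theorem, the single contractions give the bracket of $\SD$ and the double contractions give $n\Psi$. We obtain a homomorphism of vertex superalgebras
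$$\rho:\cM_n\rightarrow\cF,\qquad J^{a,k}\mapsto j^{a,k}.$$
It preserves weight if $b,c,\beta,\gamma$ are given the weights $\frac13,\frac23,\frac56,\frac16$. So $\ker\rho$ is a proper graded submodule, and
\begin{equation}\label{kernel}
\ker\rho\subset\SI_n.
\end{equation}
Thus $\cV_n(\hSD)$ is a quotient of $\rho(\cM_n)$. We keep the notation $j^{a,k}$ for the images of the generators in this quotient.

\section{A Newton identity in the $bc$-system}

Let $\omega_{k,l}=(c_k,b_l)$, so that $j^{0,k}=\omega_{k,0}$. For $r\geq0$ and $m\geq1$, define
$$e_r=\frac{(\omega_{0,0})^r}{r!},\qquad p_m=\frac m2\big(\omega_{m-1,0}+(-1)^{m-1}\omega_{0,m-1}\big),$$
and set $e_{-1}=0$. Since $\omega_{0,0}$ is a sum of $n$ commuting elements $c^i_0b^i_0$ of square zero,
\begin{equation}\label{vanish}
e_r=0\qquad\text{for } r>n.
\end{equation}
The rule $\omega_{k,l+1}=\partial\omega_{k,l}-\omega_{k+1,l}$ gives $(-1)^l\omega_{0,l}=\sum_{s=0}^l\binom ls(-\partial)^sj^{0,l-s}$. Therefore
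\begin{equation}\label{triangular}
p_m=m\,j^{0,m-1}+\frac m2\sum_{s=1}^{m-1}\binom{m-1}{s}(-\partial)^sj^{0,m-1-s}.
\end{equation}

\begin{prop}\label{newton}
For all $m\geq1$ and $r\geq0$,
\begin{equation}\label{step}
\no{p_m\,e_r}=p_me_r+p_{m+1}e_{r-1}.
\end{equation}
Consequently,
\begin{equation}\label{newtoneq}
\sum_{k=1}^m(-1)^{k-1}\no{p_k\,e_{m-k}}=m\,e_m.
\end{equation}
\end{prop}

\begin{proof}
The operator $\omega_{k,l}(-1)$ is the constant term of $\sum_i\no{\partial^kc^i(z)\,\partial^lb^i(z)}$. Products of two annihilation operators occur only with negative powers of $z$, and all annihilation operators other than $b^i(0)$ and $c^i(0)$ kill $e_r$. So by \eqref{fields}, $\omega_{k,l}(-1)$ acts on $e_r$ as
$$\omega_{k,l}+\frac{(-1)^l}{l+1}\sum_ic^i_{k+l+1}\,b^i(0)-\frac{(-1)^k}{k+1}\sum_ib^i_{k+l+1}\,c^i(0).$$
We have $b^i(0)e_r=b^i_0e_{r-1}$ and $c^i(0)e_r=-c^i_0e_{r-1}$. Hence
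$$\no{\omega_{k,l}\,e_r}=\omega_{k,l}e_r+\Big(\frac{(-1)^l}{l+1}\,\omega_{k+l+1,0}-\frac{(-1)^k}{k+1}\,\omega_{0,k+l+1}\Big)e_{r-1}.$$
Combining the cases $(k,l)=(m-1,0)$ and $(k,l)=(0,m-1)$ gives
$$\no{p_m\,e_r}-p_me_r=\frac m2\Big(1+\frac1m\Big)\big(\omega_{m,0}+(-1)^m\omega_{0,m}\big)e_{r-1}=p_{m+1}e_{r-1}.$$
This proves \eqref{step}. The left side of \eqref{newtoneq} now telescopes to $p_1e_{m-1}=\omega_{0,0}e_{m-1}=m\,e_m$.
\end{proof}

\section{The ideal $\SI_n$ in low degree}

For minimality we need to know that $\SI_n$ contains no short relations. In this section, $x$ stands for $b$ or $\beta$, and $y$ stands for $c$ or $\gamma$. For $k,l\in\Z$, let
$$E^{xy}_{k,l}=\sum_{i=1}^n\no{x^i(k)\,y^i(l)},$$
where the colons move annihilation operators to the right with the usual sign.

\begin{lemma}\label{interp}
On any finite-dimensional subspace $W\subset\cF$, the operator $E^{xy}_{k,l}$ agrees with a linear combination of the modes $j^{a,s}(m)$. In particular, it preserves every $\hSD$-submodule of $\cF$.
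\end{lemma}

\begin{proof}
Let $N=k+l$, and let $j^{a,s}=\pm(x_0,y_s)$. Then
$$j^{a,s}(N+s+1)=\pm\sum_{r\in\Z}(r+1)(r+2)\cdots(r+s)\,E^{xy}_{N-r,r}.$$
Taking linear combinations over $s\geq0$, we obtain $\sum_rg(r)E^{xy}_{N-r,r}$ for every polynomial $g$. Only finitely many $E^{xy}_{N-r,r}$ are nonzero on $W$. Choose $g$ equal to $1$ at $r=l$ and to $0$ at the other such $r$.
\end{proof}

Let $Q\subset\cF$ be the space with basis $\{(x_k,y_l)\}$. The map $\gn\rightarrow Q$, $\xi\mapsto\rho(\xi1)$, is a linear isomorphism, because $\partial^s(x_0,y_k)$ equals $(x_s,y_k)$ plus terms with smaller first index. We call the PBW degree $d$ of a nonzero $w\in\cM_n\cong U(\gn)$ its {\it length}, and we regard its symbol $\bar w$ as a nonzero element of the supersymmetric power $S^d(Q)$.

Let $\mu:S(Q)\rightarrow\cF$ be the multiplication map. An element $\xi\in\gn$ acts on $\cF$ as multiplication by $\rho(\xi1)$, plus terms which contain an annihilation operator and so do not raise polynomial degree. Hence for $w$ of length $d$,
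\begin{equation}\label{leading}
\rho(w)=\mu(\bar w)+(\text{terms of degree less than }2d).
\end{equation}

\begin{prop}\label{low}
If $w\in\SI_n$ is nonzero, then $\mu(\bar w)=0$ and $w$ has length at least $n+1$.
\end{prop}

\begin{proof}
Let $d$ be the length of $w$, and let $f=\mu(\bar w)$. Give $\cF$ the usual positive definite Hermitian form, for which $\|1\|=1$ and multiplication by each variable is adjoint to the derivative in that variable. The adjoint of multiplication by $(x_k,y_l)$ is a multiple of one of the operators in Lemma \ref{interp}. So the adjoint $f^*$ of multiplication by $f$ preserves the submodule $\rho(\SI_n)$. As $f^*$ lowers degree by $2d$, \eqref{leading} gives
$$\|f\|^2\,1=f^*f=f^*\rho(w)\in\rho(\SI_n).$$
But $1\notin\rho(\SI_n)$ by \eqref{kernel}, so $f=0$.

It remains to see that $\mu$ is injective on $S^d(Q)$ when $d\leq n$. For $q\in Q$, write $q=q^{(1)}+\cdots+q^{(n)}$, where $q^{(i)}$ involves the variables with upper index $i$. The part of $q_1\cdots q_d$ which is quadratic in each of the first $d$ sets of variables is
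$$\sum_{\sigma\in S_d}q_1^{(\sigma(1))}\cdots q_d^{(\sigma(d))}\ \in\ Q^{(1)}\cdots Q^{(d)}\cong Q^{\otimes d}.$$
This component of $\mu$ is the supersymmetrization map $S^d(Q)\rightarrow Q^{\otimes d}$, which is injective.
\end{proof}

\section{A minimal strong generating set for $\cV_n(\hSD)$}

\begin{thm}[Creutzig--Linshaw]\label{main}
For every integer $n\geq1$, the $4n$ fields
$$S=\{j^{0,k},\,j^{1,k},\,j^{+,k},\,j^{-,k}\ |\ 0\leq k\leq n-1\}$$
form a minimal strong generating set for $\cV_n(\hSD)$.
\end{thm}

\begin{proof}
For strong generation we may work in $\rho(\cM_n)\subset\cF$, by \eqref{kernel}. We must show that every $j^{a,k}$ lies in $\bra S\ket$.

Let $m>n$, and assume inductively that $j^{0,k}\in\bra S\ket$ for $k<m-1$. By \eqref{triangular}, $p_1,\dots,p_{m-1}$ lie in $\bra S\ket$. Applying \eqref{newtoneq} successively, so do $e_1,\dots,e_{m-1}$. By \eqref{vanish}, the $m$th identity \eqref{newtoneq} reads
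\begin{equation}\label{decouple}
p_m=\sum_{r=1}^n(-1)^{r-1}\no{p_{m-r}\,e_r}.
\end{equation}
Thus $p_m\in\bra S\ket$, and $j^{0,m-1}\in\bra S\ket$ by \eqref{triangular}. So $\bra S\ket$ contains all $j^{0,k}$. The zero modes $j^{\pm,0}(0)$ preserve the span of $S$, hence they preserve $\bra S\ket$. By \eqref{zeromodes}, $\bra S\ket$ also contains all $j^{\pm,k}$ and all $j^{1,k}$.

Suppose that $S$ is not minimal in $\cV_n(\hSD)$. Then $\SI_n$ contains an element $w=J^{a,k}-P$, where $k<n$ and $P$ is a normally ordered polynomial in the other generators. Taking a homogeneous component, we may assume that every monomial of $P$ has height $k+1$. Each factor of a monomial contributes at least $1$ to its height. So $w$, which is nonzero by Lemma \ref{free}, has length at most $k+1\leq n$. This contradicts Proposition \ref{low}.
\end{proof}

\subsection{Examples in ranks one and two}
Write $h=j^{0,0}$. Then $p_1=e_1=h$ and
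$$p_2=2j^{0,1}-\partial h,\qquad p_3=3j^{0,2}-3\partial j^{0,1}+\tfrac32\partial^2h,\qquad 2e_2=\no{hh}-p_2.$$
For $n=1$, the first relation \eqref{decouple} is the bosonization formula $j^{0,1}=\frac12(\no{hh}+\partial h)$. For $n=2$, it is $p_3=\no{p_2h}-\no{he_2}$. Since $\no{p_2h}=\no{hp_2}+\partial^2h$, this becomes
$$j^{0,2}=-\tfrac16\no{hhh}-\tfrac12\no{h\,\partial h}+\no{h\,j^{0,1}}+\partial j^{0,1}-\tfrac16\partial^2h,$$
in agreement with the formula in \cite[Section 7]{CLI}.

\section{A generator for the ideal $\SI_n$}

Write $Q=X\otimes Y$, where the superspaces $X$ and $Y$ have bases $\{b_k,\beta_k\}$ and $\{c_k,\gamma_k\}$. Let $\mathfrak g=\gl(X)\oplus\gl(Y)$, where matrices have finitely many nonzero entries. Up to nonzero scalars, the matrix units of $\mathfrak g$ act on $Q$ as the operators $E^{xy}_{k,l}$ with exactly one of $k,l$ negative.

Here, and only here, we use the second fundamental theorem of invariant theory for $GL_n$ \cite{We}, in its version for even and odd vectors \cite{Se}: {\it the ideal $\ker\mu\subset S(X\otimes Y)$ is generated by its component of degree $n+1$, which is the irreducible $\mathfrak g$-module $\bigwedge^{n+1}X\otimes\bigwedge^{n+1}Y$.} The exterior powers are taken in the super sense. The theorem is usually stated for finite-dimensional $X$ and $Y$, and our case follows by taking unions.

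\begin{thm}[Creutzig--Linshaw]
The ideal $\SI_n$ is generated by a singular vector of weight $n+\frac12$.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{free}, $\SI_n$ contains a nonzero element $D=J^{+,n}-P$ of weight $n+\frac12$. A PBW monomial of length $d$ has weight at least $d-\frac12$, since the only factor of weight less than $1$ is the odd element $J^{+,0}(-1)$. By Proposition \ref{low}, $D$ therefore has length exactly $n+1$, and $\SI_n$ vanishes in lower weights. So every mode that lowers weight kills $D$; that is, $D$ is singular.

Let $I$ be the ideal generated by $D$. The symbols of its elements span an ideal $\mathrm{gr}\,I$ of $S(Q)$. An element $\xi\in\SP$ does not increase length, and it acts on symbols by the superderivation sending $q\in Q$ to the quadratic part of $\xi q$. These superderivations preserve $\mathrm{gr}\,I$.

Given a matrix unit of $\mathfrak g$ and a finite-dimensional subspace $Q'\subset Q$, apply Lemma \ref{interp} with $W=\C1\oplus Q'$. We get $\xi\in\gn\oplus\SP$ which acts on $Q'$ as this matrix unit and kills $1\in\cF$. Since $\gn\rightarrow Q$ is injective, $\xi\in\SP$. Hence $\mathrm{gr}\,I$ is $\mathfrak g$-stable. It contains the nonzero element $\bar D\in\ker\mu$ of degree $n+1$, so it contains all of $\ker\mu$.

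By Proposition \ref{low}, every nonzero element of $\SI_n$ thus has the same symbol as an element of $I$. Induction on length gives $\SI_n=I$.
\end{proof}

\begin{thebibliography}{CKLSS}

\bibitem[AFMO]{AFMO} H. Awata, M. Fukuma, Y. Matsuo, and S. Odake, \emph{Quasifinite highest weight modules over the super $\cW_{1+\infty}$ algebra}, Comm. Math. Phys. 170 (1995), 151--179.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Lie subalgebras of differential operators on the super circle}, Publ. Res. Inst. Math. Sci. 39 (2003), 545--600.

\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song, and U. R. Suh, \emph{Universal $2$-parameter $\mathcal N=2$ supersymmetric $\cW_\infty$-algebra}, arXiv:2604.20750.

\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \emph{The super $\cW_{1+\infty}$ algebra with integral central charge}, Trans. Amer. Math. Soc. 367 (2015), 5521--5551; arXiv:1209.6032.

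\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \emph{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022), 69--194.

\bibitem[FL]{FL} V. Fateev and S. Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Internat. J. Modern Phys. A 3 (1988), 507--520.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul, and W. Wang, \emph{$\cW_{1+\infty}$ and $\cW(\gl_N)$ with central charge $N$}, Comm. Math. Phys. 170 (1995), 337--357.

\bibitem[H]{H} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[KP]{KP} V. Kac and D. Peterson, \emph{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. U.S.A. 78 (1981), 3308--3312.

\bibitem[KR]{KR} V. Kac and A. Radul, \emph{Quasifinite highest weight modules over the Lie algebra of differential operators on the circle}, Comm. Math. Phys. 157 (1993), 429--457.

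\bibitem[P]{P} T. Proch\'azka, \emph{Exploring $\cW_\infty$ in the quadratic basis}, arXiv:1411.7697.

\bibitem[Se]{Se} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras I, II}, Michigan Math. J. 49 (2001), 113--146, 147--168.

\bibitem[Sh]{Sh} M. Sharma, \emph{The higher spin rectangle}, arXiv:1708.04996.

\bibitem[We]{We} H. Weyl, \emph{The classical groups: their invariants and representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
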